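\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\mcO}{\mathcal O}
\newcommand{\mcP}{\mathcal P}
\newcommand{\mcB}{\mathcal B}
\newcommand{\mcC}{\mathcal C}
\newcommand{\mcL}{\mathcal L}
\newcommand{\mcR}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}

\begin{document}

\title[Sign selection for SPME]{Sign selection and synchronization for stochastic porous media equations with linear multiplicative noise}
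\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The long-time behavior of solutions is determined for porous media equations with a source $\lambda X$, $\lambda\ge0$, and finitely many modes of linear multiplicative fractional noise. All Hurst parameters and all smooth bounded domains in $\R^d$ are treated. For $d+1$ or more generic modes of arbitrarily small intensity, the minimal weak point attractor is shown to be $\{-a,0,a\}$, where $a$ is the maximal random equilibrium. For $\lambda>0$, where the pullback attractor is known to be infinite dimensional, there are exactly three ergodic adapted stationary solutions. Moreover, almost surely, the solutions starting in an open dense subset of $L^1$ become one-signed in finite time and synchronize exponentially fast with $a$ or $-a$. In every domain a single, suitably chosen mode has the same effect.
\end{abstract}

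\maketitle

\section{Introduction}

A random attractor confines the long-time behavior of a stochastic partial differential equation to a compact set, but it does not tell which part of this set is visited by solutions. We answer this question for the stochastic porous media equation (SPME)
\begin{equation}\label{spme}
dX_t=\Delta\big(|X_t|^{m-1}X_t\big)\,dt+\lambda X_t\,dt+\sum_{k=1}^Nf_kX_t\circ dz^{(k)}_t
\end{equation}
with zero Dirichlet conditions on a smooth bounded domain $\mcO\subseteq\R^d$. Here $m>1$, $\lambda\ge0$, $f_k\in C^\infty(\bar\mcO)$, and the $z^{(k)}$ are independent fractional Brownian motions (fBm) with Hurst parameter $H\in(0,1)$.

Building on \cite{BR11}, Gess \cite{G14} proved that \eqref{spme} generates an order-preserving random dynamical system (RDS) on $L^1(\mcO)$ with a compact random attractor $\mathcal A$. The source term enters his framework as an additional signal $\lambda t$. In \cite{G13a} he asked whether this noise stabilizes the dynamics, and showed that it does not do so at the level of $\mathcal A$: for $\lambda>0$ the fractal dimension of $\mathcal A$ is infinite, as in the deterministic case \cite{EZ08}. If $\lambda>0$ and the $f_k$ are constant in space, there are also infinitely many random equilibria, all but three of which change sign. To our knowledge, for space-dependent $f_k$ it was not known whether such states survive, whether the positive stationary solution is unique, or whether solutions converge at all.

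We show that individual solutions are stabilized as far as the symmetries of \eqref{spme} allow. Let $a(\omega)$ be the largest element of $\mathcal A(\omega)$. Under a nondegeneracy condition on the span of the $f_k$, every initial condition $x\in L^1(\mcO)$ selects a random sign $\sigma_x\in\{-1,0,1\}$ such that
\[
\|X_t-\sigma_x\,a(\theta_t\omega)\|_{L^\infty(\mcO)}\to0\qquad\text{in probability.}
\]
If $\sigma_x\neq0$, the solution has one sign after a finite time and converges exponentially fast in $L^p(\mcO)$, $p<\infty$, almost surely. In particular, no adapted stationary solution changes sign. If $\lambda>0$, then $a>0$, and the value $\sigma_x=0$ occurs only for an exceptional set of initial conditions. The phase space then consists of two open basins and a nowhere dense separatrix. The nondegeneracy condition does not involve the noise intensity. It holds for an open dense set of coefficients when $N\ge d+1$, for the eigenfunction noise of \cite{BR11} with sufficiently many modes, and for a suitable single mode.

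These results appear to be new also for Brownian motion. For sufficiently nondegenerate \emph{additive} noise, synchronization of SPME was proved in \cite{G13b,FGS17}. For It\^o noise without a source, ergodicity was obtained in \cite{DGT20} from an $L^1$-contraction in the mean, which is not available for \eqref{spme}. Spatially constant Stratonovich noise does not stabilize the Chafee--Infante equation \cite{CCLR07}. For the deterministic porous medium equation, sign-changing solutions are known to approach a one-signed profile if their energy is small \cite{BV22}.

The general synchronization results for order-preserving systems in \cite{CS04,FGS17,BS20} concern Markov processes with a unique invariant measure. Equation \eqref{spme} is not Markovian for $H\neq\frac12$, and it has the invariant state $0$, near which the noise degenerates. Our proof of synchronization starts from the splitting condition of Dubins and Freedman \cite{DF66}; see \cite{BS20,MS20} for its use in synchronization and \cite{FSTW18} for regenerative environments. Our argument needs neither a Lyapunov function nor tail bounds on return times, and it gives an almost sure exponential rate in spite of the memory of the noise. For finite-dimensional equations with additive fBm we refer to \cite{H05,BG26}. The resulting phase portrait is a random counterpart of Hirsch's generic convergence theorem \cite{Hi88}.

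Two questions are not settled here. For $\lambda=0$ we prove that either $\mathcal A=\{0\}$ or the three-point description holds with $a>0$, but we do not decide which case occurs. For $\lambda>0$ we do not know whether $x=0$ is the only exceptional initial condition.

\subsection{Survey of the proofs}
\emph{First part}: We regard $z$ as a control. A fast increment of $z$ multiplies the solution by $e^g$, with $g$ in the span of the $f_k$. This is of little use for a general state, which may vanish or oscillate near the maximum of $g$. We therefore first let the deterministic flow bring the state close to a multiple of a solution of the sublinear Lane--Emden equation. The unique continuation theorem of Soave and Weth \cite{SW18} then provides an increment after which one sign dominates. A sign-changing traveling barrier removes the other sign through the boundary in finite time. A similar construction raises a positive state above any prescribed level, with a prescribed total increment of $z$ (Theorem~\ref{thm:control}).

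\emph{Second part}: We write fBm as the sum of a stationary environment and of independent bridges on the intervals $[j,j+1]$. Given the environment, the solution is a monotone Markov chain. Since it comes down from infinity, a telescoping sum bounds the total influence of all past times on the present (Lemma~\ref{lem:tel}). This yields synchronization of large solutions. The same bound shows that a positive fraction of the time steps contain a fair coin toss whose two outcomes lead to ordered states. The $2^\ell$ outcomes of $\ell$ such tosses produce nonoverlapping intervals of masses, which forces an exponential rate. Sign selection follows from the first part and L\'evy's zero--one law.

The results are stated in Section~\ref{sec:main}. The pathwise statements are proved in Section~\ref{sec:path} and the probabilistic ones in Section~\ref{sec:rds}.

\section{Setup and main results}\label{sec:main}

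Let $\mcO\subseteq\R^d$ be smooth, bounded and connected, and let $\Phi(r):=|r|^{m-1}r$. \emph{We assume throughout that $f=(f_1,\dots,f_N)$ is not constant}, and set $V:=\operatorname{span}\{f_1,\dots,f_N\}$. The norms of $L^p=L^p(\mcO)$ and $C^2(\bar\mcO)$ are denoted by $\|\cdot\|_p$ and $\|\cdot\|$. Let $\psi$ solve $-\Delta\psi=1$ in $\mcO$, $\psi=0$ on $\partial\mcO$. By Hopf's lemma, $\nabla\psi\ne0$ on $\partial\mcO$. We put
\[
\rho:=\psi^{1/m},\qquad \mcP:=\{x\in L^1:\ x\ge\kappa\rho\text{ for some }\kappa>0\}.
\]

\subsection{Control of the porous medium equation by rough signals}

Let $W$ be a continuous path in $V+\R\one$ with $W_0=0$. Equation \eqref{spme} corresponds to $W_t=\lambda t+f\cdot z_t$. The solution starting from $x\in L^1$ is $X_t(x,W)=e^{W_t}Y_t$, where $Y$ is the generalized weak solution of
\begin{equation}\label{transf}
\partial_tY_t=\mcL_t\Phi(Y_t),\qquad \mcL_tP:=e^{-W_t}\Delta(e^{mW_t}P),\qquad Y_0=x,
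\end{equation}
with zero boundary values. We use the following known properties.
\begin{itemize}
\item[(P1)] $X\in C([0,T];L^1)$ and the flow property holds. The map $x\mapsto X_t(x,W)$ is odd and order preserving.
\item[(P2)] For $0<\tau<T$, the map $(x,W)\mapsto X(x,W)\in C([\tau,T]\times\bar\mcO)$ is continuous. Its image is relatively compact if $x$ ranges over $L^1$ and $W$ over a compact set of paths.
\item[(P3)] There are $\delta_0,C_0>0$ such that $x\mapsto X_t(x,W)$ is $C_0$-Lipschitz on $L^1$ whenever $\sup_{s\le t}\|W_s\|\le\delta_0$.
\item[(P4)] A bounded very weak subsolution and supersolution of \eqref{transf} on a smooth subdomain are ordered if their initial and boundary values are.
\end{itemize}
Properties (P1)--(P3) are contained in \cite{G14}, Theorems 2.4, 2.7, 2.9 and 2.12, Corollaries 2.10 and 2.13, and the proof of Lemma 3.6. The estimates there depend on the signal only through its supremum and its modulus of continuity. This gives the compactness in (P2), and upgrades the continuous dependence on the signal in $H^{-1}$ to the continuity stated in (P2). Property (P4) is the comparison theorem of \cite[Section 3]{G13a}.

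Let $S_tx:=X_t(x,0)$ be the deterministic semigroup. A \emph{profile} is a nonzero $v\in C(\bar\mcO)$ with $\Phi(v)\in H^1_0(\mcO)$ and
\begin{equation}\label{LE}
-\Delta\Phi(v)=\frac{v}{m-1}.
\end{equation}
Then $\Phi(v)\in C^2(\bar\mcO)$, and $t^{-1/(m-1)}v$ solves the porous medium equation. There are infinitely many profiles. Exactly one of them, denoted by $U$, is nonnegative, and $U\in\mcP$.

\begin{definition}
The coefficients satisfy condition (F) if for every profile $v$ there are a compact set $K\subseteq\mcO$, a function $u\in\{v,-v\}$ and, for every $\ve>0$, some $g\in V$ such that
\[
\int_\mcO e^gu^-\,d\xi<\ve\int_Ke^gu^+\,d\xi .
\]
\end{definition}

Condition (F) depends only on $V$ and persists when $V$ is enlarged. It can be verified without knowing the profiles.

\begin{proposition}\label{prop:ex}
In every domain $\mcO$, condition {\rm(F)} holds:
\begin{itemize}
\item[(i)] for all $f$ in an open dense subset of $C^\infty(\bar\mcO;\R^N)$, if $N\ge d+1$;
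\item[(ii)] if $V$ contains the coordinate functions $\xi_1,\dots,\xi_d$, or the first $N_0(\mcO)$ Dirichlet eigenfunctions of the Laplacian;
\item[(iii)] for some $f\in C^\infty(\bar\mcO)$, with $N=1$.
\end{itemize}
\end{proposition}

For $b\in\R^N$ let $\mcC_b:=\{z\in C([0,1];\R^N):z_0=0,\ z_1=b\}$. For a path $z$ starting at $0$ let $F(z)x:=X_1(x,W)$, where $W_t=\lambda t+f\cdot z_t$. In the next result the endpoints of the controls are prescribed. This is what will allow us to treat all Hurst parameters.

\begin{theorem}\label{thm:control}
{\rm(i)} Let $0\neq x\in L^1$ and $b_0,b_1,\ldots\in\R^N$. If {\rm(F)} holds, then for some $n\ge1$ the $L^1$-closure of
\[
\{F(z^{n-1})\cdots F(z^0)x:\ z^j\in\mcC_{b_j}\}
\]
meets $\mcP\cup(-\mcP)$. If $x\ge0$, then it meets $\mcP$ for some $n$, and {\rm(F)} is not needed.

{\rm(ii)} Let $x\in\mcP$, $b\in\R^N$ and $M>0$. There are $z^*\in\mcC_b$ and $r>0$ such that
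\[
F(z)y\ge M\rho\qquad\text{whenever }\|z-z^*\|_\infty<r\text{ and }\|(x-y)^+\|_1<r .
\]
\end{theorem}

\subsection{Synchronization and sign selection}\label{ssec:rds}

Let $z$ be the canonical two-sided $\R^N$-valued fBm on its completed path space $(\Omega,\mathcal F,\P)$. The shifts $\theta_t\omega=\omega(t+\cdot)-\omega(t)$ preserve $\P$ and are mixing. Let $\vp(t,\omega)x$ be the solution of \eqref{spme}. By (P1) and (P2), the monotone limits
\[
\vp(t,\omega)\infty:=\lim_{k\to\infty}\vp(t,\omega)(k\one)\quad(t>0),\qquad a(\omega):=\lim_{t\to\infty}\vp(t,\theta_{-t}\omega)\infty
\]
exist in $C(\bar\mcO)$, and $\vp(t,\omega)\infty$ dominates every solution. The function $a\ge0$ depends only on the past of the noise and satisfies $\vp(t,\omega)a(\omega)=a(\theta_t\omega)$. Moreover, $\pm a\in\mathcal A\subseteq[-a,a]$. The basins of $\pm a$ are
\[
\mcB^\pm(\omega):=\{x\in L^1:\ \|\vp(t,\omega)x\mp a(\theta_t\omega)\|_1\to0\text{ as }t\to\infty\}.
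\]
Clearly $\mcB^-=-\mcB^+$. The first result does not require (F).

\begin{theorem}[Exponential synchronization]\label{thm:sync}
Either $\mathcal A=\{0\}$ a.s., or $a\in\mcP$ a.s. In the second case there is a constant $\gamma>0$ such that, almost surely, the sets $\mcB^\pm(\omega)$ are open in $L^1$, and every $x\in\mcB^\pm(\omega)$ satisfies $\pm\vp(t,\omega)x\in\mcP$ for all large $t$ and
\[
\limsup_{t\to\infty}\frac1t\log\|\vp(t,\omega)x\mp a(\theta_t\omega)\|_p\le-\frac\gamma p,\qquad 1\le p<\infty .
\]
If $\lambda>0$, the second case occurs, and a.s.\ $\mcB^+(\omega)$ contains every nonzero $x\ge0$.
\end{theorem}

If $a\ne0$, we set $\sigma_x(\omega):=\pm1$ for $x\in\mcB^\pm(\omega)$ and $\sigma_x(\omega):=0$ otherwise. Our main result states that a solution outside the two basins can only tend to zero.

\begin{theorem}[Sign selection]\label{thm:main}
Assume {\rm(F)} and $a\neq0$. Then, for every $x\in L^1$,
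\[
\|\vp(t,\omega)x-\sigma_x(\omega)\,a(\theta_t\omega)\|_\infty\to0\qquad\text{in probability as }t\to\infty,
\]
and $\P(\sigma_x\neq0)>0$ unless $x=0$.
\end{theorem}

A \emph{weak point attractor} is an invariant compact random set which attracts every $x\in L^1$ in probability. An \emph{adapted invariant measure} is a random probability measure $\mu_\omega$ on $L^1$, measurable with respect to $(z_t)_{t\le0}$, such that $\vp(t,\omega)_*\mu_\omega=\mu_{\theta_t\omega}$ a.s.\ for each $t\ge0$. These measures describe the stationary solutions which do not anticipate the noise.

\begin{corollary}\label{cor}
Assume {\rm(F)} and $a\neq0$.
\begin{itemize}
\item[(i)] The set $\{-a,0,a\}$ is the minimal weak point attractor.
\item[(ii)] The adapted invariant measures are exactly the deterministic convex combinations of $\delta_{-a}$, $\delta_0$ and $\delta_a$.
\item[(iii)] The law of $\vp(t,\cdot)x$ converges weakly to $\sum_{s\in\{-1,0,1\}}\P(\sigma_x=s)\operatorname{Law}(sa)$. If $H=\frac12$, the Markov semigroup has exactly three ergodic invariant probability measures.
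\end{itemize}
\end{corollary}

In the presence of a source, convergence to zero is exceptional.

\begin{theorem}[Bistability]\label{thm:bi}
Assume {\rm(F)} and $\lambda>0$.
\begin{itemize}
\item[(i)] Every totally ordered subset of $L^1$ contains at most countably many $x$ with $\P(\sigma_x=0)>0$.
\item[(ii)] Almost surely, $\mcB^+(\omega)\cup\mcB^-(\omega)$ is open and dense in $L^1$. Its complement in $C(\bar\mcO)$ is a Lipschitz hypersurface: there is a $1$-Lipschitz function $c_\omega:C(\bar\mcO)\to\R$ with
\[
\sigma_{x+c}(\omega)=\operatorname{sgn}(c-c_\omega(x))\qquad\text{for all }x\in C(\bar\mcO),\ c\in\R .
\]
\end{itemize}
\end{theorem}

\begin{remark}
Some assumption on $f$ is necessary. If $f$ were constant and $\lambda>0$, each profile $v$ would give the adapted stationary solution $e^{W_t}\big(\int_{-\infty}^te^{(m-1)W_s}ds\big)^{-1/(m-1)}v$. Nor is it enough that $f$ be nonconstant. If $\mcO=(-1,1)$ and $f$ is even, then odd solutions stay odd and never select a sign.
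\end{remark}

\section{Control by rough signals}\label{sec:path}

\subsection{Barriers and fast increments}
We will use the formula
\begin{equation}\label{L}
\mcL_tP=e^{(m-1)W_t}\big[\Delta P+2m\nabla W_t\cdot\nabla P+(m\Delta W_t+m^2|\nabla W_t|^2)P\big]
\end{equation}
and the scaling relation
\begin{equation}\label{scale}
X_t(Ax,W)=A\,X_{A^{m-1}t}\big(x,W_{A^{1-m}\,\cdot}\big),\qquad A>0 .
\end{equation}
We also recall from \cite{AP81,V07} that $S_t$ is an $L^1$-contraction, and that
\begin{align}
&\|S_tx\|_\infty\le Ct^{-d/(d(m-1)+2)}&&\text{if }\|x\|_1\le1,\label{smooth}\\
&t^{1/(m-1)}S_tx\to U\ \text{ uniformly as }t\to\infty&&\text{if }0\le x\neq0.\label{giant}
\end{align}

\begin{lemma}\label{lem:bar}
{\rm(i)} If $\delta_0$ is chosen small enough, then $\sup_{s\le t}\|W_s\|\le\delta_0$ implies $|X_t(x,W)|\le Ct^{-1/(m-1)}\rho$ for all $x\in L^1$.

{\rm(ii)} For $x\in\mcP$, any $W$ and any $T$, there is $\kappa>0$ with $X_t(x,W)\ge\kappa\rho$ on $[0,T]$.
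\end{lemma}

\begin{proof}
(i) For small $\delta_0$ we have $\mcL_s\psi\le-\frac12$. Hence $C(s+\ve)^{-1/(m-1)}\rho$ is a supersolution of \eqref{transf} if $C^{m-1}\ge2\|\rho\|_\infty/(m-1)$. For small $\ve$ it dominates a given $x\in C_c(\mcO)$ at $s=0$. We conclude by (P4), oddness and density.

(ii) For $P=\psi+k\psi^2$ the bracket in \eqref{L} equals $2k|\nabla\psi|^2-1+2m\nabla W_t\cdot\nabla\psi+O(\psi)$. Since $|\nabla\psi|^2+\psi$ has a positive minimum, a large $k$ gives $\mcL_tP\ge-C\psi\ge-C'P^{1/m}$ on $[0,T]$. Thus $\alpha(t)P^{1/m}$ is a subsolution if $\dot\alpha=-C'\alpha^m$. Choose $\alpha(0)>0$ small.
\end{proof}

A \emph{rest} is a time interval on which $z$ is constant. A \emph{kick} by $\beta\in\R^N$ is a linear increment of $z$ by $\beta$ during a short time $\tau$. As is usual in bilinear control, a kick acts by multiplication.

\begin{lemma}\label{lem:kick}
Let $g\in V$ and $W^\tau_t=\lambda t+tg/\tau$. If $x_\tau\to x$ in $L^1$ as $\tau\to0$, then $X_\tau(x_\tau,W^\tau)\to e^gx$ in $L^1$.
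\end{lemma}

\begin{proof}
The equation reads $\partial_tX=\Delta\Phi(X)+(\lambda+g/\tau)X$. If $\Phi(y)\in C_c^\infty(\mcO)$, then $e^{W^\tau}y$ solves it on $[0,\tau]$ up to the source $-\Delta(e^{mW^\tau}\Phi(y))$, which is bounded uniformly in $\tau\le1$. The $L^1$-contraction principle and Gronwall's inequality give
\[
\|X_\tau(x_\tau,W^\tau)-e^{g+\lambda\tau}y\|_1\le e^{\lambda+\|g\|_\infty}\big(\|x_\tau-y\|_1+C_y\tau\big).
\]
Such $y$ are dense in $L^1$.
\end{proof}

\subsection{Positivity in finite time}
The next lemma turns approximate positivity into an exact lower bound, up to the boundary.

\begin{lemma}\label{lem:pos}
Let $0\le y\in L^1$, $y\neq0$. There are $\ve,c,T>0$ such that, for all $A>0$, the conditions
\[
\|(Ay-x)^+\|_1\le\ve A,\qquad\sup_{t\le TA^{1-m}}\|W_t\|\le\ve
\]
imply $X_{TA^{1-m}}(x,W)\ge cA\rho$.
\end{lemma}

\begin{proof}
We may replace $x$ by $x\wedge Ay$. By \eqref{scale} it then suffices to find $R\ge1$ and $c>0$ such that $X_2(x,W)\ge c\rho$ for all $(x,W)$ near $(Ry,0)$.

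Choose $c_1>0$ with $\Phi(2^{-1/(m-1)}U)\ge2c_1\psi$. Choose $\vartheta>0$ such that $|\nabla\psi|^2\ge2\vartheta$ on $D:=\{0<\psi<s_0\}$ for all small $s_0$. Let $h$ be a solution of
\[
\vartheta h'=s_0\Phi^{-1}(h)+5h+\vartheta c_1/2,\qquad h(0)=0 .
\]
As long as $|h|\le c_1s_0$, we have $|h'-c_1/2|\le\big(s_0(c_1s_0)^{1/m}+5c_1s_0\big)/\vartheta$. We can therefore fix $s_0$ so small that $h$ exists on $[-s_0,s_0]$ and satisfies
\[
c_1/4\le h'\le c_1,\qquad|h|\le h' .
\]
Then $\Phi^{-1}\circ h$ and $h'$ are absolutely continuous and increasing. Define
\[
P(t,\xi):=h\big(\psi(\xi)-s_0(2-t)\big),\qquad(t,\xi)\in[1,2]\times\bar D .
\]
If $\sup_{t\le2}\|W_t\|$ is small, \eqref{L} gives, almost everywhere,
\[
\mcL_tP\ge\vartheta h''-4h'-|h|\ge\vartheta h''-5h'=s_0(\Phi^{-1}\circ h)'=\partial_t\Phi^{-1}(P).
\]
Since $P$ is $C^1$ and all these derivatives are integrable, $\Phi^{-1}(P)$ is a very weak subsolution of \eqref{transf}.

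By \eqref{scale} and \eqref{giant}, $S_t(Ry)\to t^{-1/(m-1)}U$ uniformly on $[1,2]\times\bar\mcO$ as $R\to\infty$. Fix a large $R$. By (P2), for $(x,W)$ near $(Ry,0)$,
\begin{equation}\label{low}
\Phi(Y_t)\ge2c_1\psi-c_1s_0/4\qquad\text{on }[1,2]\times\bar\mcO .
\end{equation}
We compare $P$ with $\Phi(Y)$ on the parabolic boundary of $[1,2]\times D$. On $\partial\mcO$ we have $P\le0$. On $\{\psi=s_0\}$ we have $P\le c_1s_0\le\Phi(Y)$. At $t=1$ we have $P\le c_1(\psi-s_0)/4\le\Phi(Y_1)$. Hence (P4) yields $\Phi(Y_2)\ge h(\psi)\ge c_1\psi/4$ in $D$. Outside $D$ this bound follows from \eqref{low}.
\end{proof}

We also need the following deterministic fact. Its proof uses the monotonicity of a Rayleigh quotient, in the spirit of \cite{BH80}.

\begin{lemma}\label{lem:prof}
If $0\ne x\in L^1$ and $t_n\to\infty$, then a subsequence of $t_n^{1/(m-1)}S_{t_n}x$ converges uniformly to a profile.
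\end{lemma}

\begin{proof}
The functions $t^{1/(m-1)}S_tx=S_1(t^{1/(m-1)}x)$ are relatively compact by (P2). In the time $\log t$ they follow the $H^{-1}$-gradient flow of $\frac1{m+1}\|w\|_{m+1}^{m+1}-\frac1{2(m-1)}\|w\|_{H^{-1}}^2$. By LaSalle's principle, every limit solves \eqref{LE}; see also \cite{LP85,BV22}.

To exclude the limit $0$, put $u=S_tx$, $I=\|u\|_{H^{-1}}^2$ and $J=\|u\|_{m+1}^{m+1}$. For $t>0$,
\[
I'=-2J,\qquad J'=-(m+1)\|\nabla\Phi(u)\|_2^2,\qquad J^2\le I\,\|\nabla\Phi(u)\|_2^2 .
\]
Thus $J/I^{(m+1)/2}$ is nonincreasing while $I>0$. As $I(t_0)>0$ for a small $t_0>0$, we get $I'\ge-CI^{(m+1)/2}$ on $[t_0,\infty)$, and so $I(t)\ge ct^{-2/(m-1)}$ there.
\end{proof}

\subsection{Construction of the controls}

\begin{proof}[Proof of Theorem \ref{thm:control}{\rm(i)}]
\emph{Step 1.} We claim that for each compact $K\subseteq\mcO$ there is $\ve_K>0$ such that
\begin{equation}\label{dom}
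\int_\mcO u^-d\xi<\ve_K\int_Ku^+d\xi\quad\Longrightarrow\quad S_tu\in\mcP\text{ for all large }t .
\end{equation}
By scaling and comparison we may assume that $y=u^+$ is supported in $K$ and has mass one. We have $\frac d{dt}\int\psi\,S_ty\,d\xi\ge-\|S_ty\|_\infty^{m-1}$, and by \eqref{smooth} the right-hand side has a bound which is integrable at $t=0$. Hence $\int\psi\,S_{t_0}y\,d\xi\ge\frac12\min_K\psi$ for some $t_0=t_0(K)>0$. The functions $S_{t_0}y$ are equicontinuous by (P2). So there are $\kappa>0$ and finitely many balls in $\mcO$, depending only on $K$, such that $S_{t_0}y\ge\kappa\one_B$ for one of these balls $B$. By contraction, $\|(\kappa\one_B-S_{t_0}u)^+\|_1<\ve_K$. For small $\ve_K$, Lemmas \ref{lem:pos} and \ref{lem:bar}(ii) give \eqref{dom}.

\emph{Step 2.} Let $\mcR:=F(0)$. Then $\mcR^n=e^{\lambda n}S_{t_n}$ with $t_n=\int_0^ne^{(m-1)\lambda s}ds\to\infty$. We claim that there are $n_1\ge0$, $n_2\ge1$ and $g\in V$ with
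\begin{equation}\label{target}
\mcR^{n_2}(e^g\mcR^{n_1}x)\in\mcP\cup(-\mcP).
\end{equation}
By Lemma~\ref{lem:prof}, positive multiples of $\mcR^nx$ converge uniformly along a subsequence to a profile $v$. By (F), after replacing $x$ by $-x$ if necessary, there are $K$ and $g$ such that $e^gv$ satisfies the hypothesis of \eqref{dom}. Then so does $e^g\mcR^{n_1}x$ for a suitable $n_1$, and \eqref{target} follows. If $x\ge0$, then \eqref{dom} applies to $x$ itself, and we reach $\mcP$ with $g=0$.

\emph{Step 3.} A kick, a rest of length $1-2\tau$ and a second kick show, by Lemma~\ref{lem:kick}, that $e^{f\cdot b-g'}\mcR(e^{g'}u)$ lies in the closure of $\{F(z)u:z\in\mcC_b\}$ for all $u\in L^1$, $g'\in V$ and $b\in\R^N$. We apply this successively for $j=0,\dots,n_1+n_2-1$, with $b=b_j$ and
\[
g'=g\one_{\{j\ge n_1\}}-f\cdot(b_0+\dots+b_{j-1}).
\]
The intermediate factors cancel, except for $e^g$. The composition is therefore the function in \eqref{target} times a positive continuous function on $\bar\mcO$, and it lies in $\pm\mcP$. Since each $F(z)$ is continuous, it also lies in the required closure.
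\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:control}{\rm(ii)}]
Since $f$ is not constant, there are $g=f\cdot\beta\in V$, closed balls $B_1,B_2\subseteq\mcO$ and numbers $g_1>\max(g_2,0)$ with $g\ge g_1$ on $B_1$ and $g\le g_2$ on $B_2$. Let $\ve_i,c_i,T_i$ be the constants of Lemma~\ref{lem:pos} for $y=\one_{B_i}$. By Lemma~\ref{lem:bar}(ii), the solution starting from $x$ with $z=0$ is at least $\kappa\one_{B_1}$ on $[0,1]$, for some $\kappa>0$. For $L>0$ put
\[
A_1:=\kappa e^{Lg_1},\qquad A_2:=c_1A_1e^{-Lg_2}\min_{B_2}(\rho\,e^{f\cdot b}),\qquad t_i:=T_iA_i^{1-m}.
\]
Both $A_i$ tend to infinity with $L$. Fix $L$ such that $c_2A_2\ge M$, $t_1+t_2<1$ and $\lambda t_i<\ve_i$.

Let $z^*\in\mcC_b$ consist of a rest of length $1-t_1-t_2-2\tau$, a kick by $L\beta$, a rest of length $t_1$, a kick by $b-L\beta$, and a rest of length $t_2$. Let $u_i$ be the state after the $i$th kick. By Lemma~\ref{lem:kick}, $\|(A_1\one_{B_1}-u_1)^+\|_1\to0$ as $\tau\to0$. For small $\tau$, Lemma~\ref{lem:pos} shows that the state before the second kick is at least $c_1A_1\rho$. By comparison and Lemma~\ref{lem:kick} we can thus fix $\tau$ such that
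\[
\|(A_2\one_{B_2}-u_2)^+\|_1<\ve_2A_2 .
\]
Both hypotheses of Lemma~\ref{lem:pos} now hold with strict inequality on the last interval. By (P2) they persist if $z^*$ and $x$ are perturbed slightly. Hence $F(z)y\ge F(z)(x\wedge y)\ge c_2A_2\rho$ if $r$ is small.
\end{proof}

\subsection{Verification of the nondegeneracy condition}
We use the theorem of Soave and Weth \cite[Theorem 1.1]{SW18}: if $0<q<1$, a weak solution of $-\Delta w=|w|^{q-1}w$ in a connected open set which vanishes on a ball vanishes identically. It applies to a constant multiple of $\Phi(v)$ for every profile $v$.

\begin{proof}[Proof of Proposition \ref{prop:ex}]
Call $p\in\bar\mcO$ a \emph{peak} if it is the unique maximum point of some $g\in V$. We first show that (F) holds if the peaks contain a nonempty open subset of $\mcO$, or a nonempty relatively open subset of $\partial\mcO$.

Let $v$ be a profile. In the first case, unique continuation gives a peak $p$ with $v(p)\neq0$. In the second case there is a peak $p\in\partial\mcO$ with $\nabla\Phi(v)(p)\neq0$. Indeed, otherwise the extension of $v$ by zero would solve \eqref{LE} in the union of $\mcO$ and a small ball centered on $\partial\mcO$. In both cases $v$ has a strict sign on $\mcO\cap B_r(p)$ for some $r>0$. Let $g$ have its unique maximum at $p$, and choose a closed ball $K\subseteq\mcO\cap B_r(p)$ on which $g>\max_{\bar\mcO\setminus B_r(p)}g$. The functions $Lg$, $L\to\infty$, verify (F).

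(i), (ii) Suppose that $g\in V$ has a unique maximum point $p$. Let $\Sigma=\mcO$ if $p\in\mcO$, and $\Sigma=\partial\mcO$ otherwise. Call $f$ \emph{regular} if $g$ can be chosen such that:
\begin{itemize}
\item the Hessian of $g|_\Sigma$ at $p$ is negative definite;
\item the gradients of the $f_k|_\Sigma$ at $p$ span the tangent space of $\Sigma$;
\item if $p\in\partial\mcO$, the outer normal derivative of $g$ at $p$ is positive.
\end{itemize}
Regularity is an open condition in $C^2(\bar\mcO;\R^N)$. For regular $f$ and small $\beta$, the implicit function theorem shows that $g+f\cdot\beta$ has a unique maximum point $p(\beta)\in\Sigma$, and that $\beta\mapsto p(\beta)$ is a submersion. Hence regularity implies (F).

Let $N\ge d+1$, and let $p$ be a maximum point of $f_1$. Subtract $\ve|\xi-p|^2$ from $f_1$, and also $\ve\psi$ if $p\in\partial\mcO$. Add $\ve\xi_k$ to $f_{k+1}$ for $k=1,\dots,d$. The result is regular for all small $\ve>0$, which proves (i). The map $f(\xi)=\xi$ is regular: take a point $p\in\bar\mcO$ of maximal modulus and $g=p\cdot\xi\le|p|^2-\frac12|\xi-p|^2$. Finally, there are regular $f\in C_c^\infty(\mcO;\R^{d+1})$, and their eigenfunction expansions converge in $C^2(\bar\mcO)$. This proves (ii).

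(iii) By (P2), the profiles together with $0$ form a compact subset of $C(\bar\mcO)$. Take disjoint open balls $D_k$ which lie in a compact set $K\subseteq\mcO$ and shrink to a point $p\notin\bigcup_kD_k$. By unique continuation and compactness, there is a finite subset of $D_k$ on which the maximum of $|v|$ has a positive lower bound, uniformly over the profiles with $\|v\|_\infty\ge1/k$. We enumerate all these points and surround them by small disjoint closed balls $B_j\subseteq K\setminus\{p\}$. By equicontinuity we can arrange, for suitable $\delta_j>0$, that
\[
\sum_{i>j}|B_i|<\frac{\delta_j|B_j|}j\qquad\text{for all }j,
\]
and that each profile satisfies $|v|\ge\delta_j$ on $B_j$ for infinitely many $j$.

Let $G\ge0$ be a smooth function whose zero set is $\{p\}\cup\bigcup_jB_j$. Let $\chi_j\ge0$ be smooth, equal to one on $B_j$ and to zero on the other balls. We define $f:=-G-\sum_j\alpha_j\chi_j$, with $\alpha_j>0$ chosen inductively as follows. Given $\alpha_1,\dots,\alpha_{j-1}$, dominated convergence provides $L_j>0$ with
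\[
\int_{\mcO\setminus B_j}\exp\Big(-L_j\Big(G+\sum_{i<j}\alpha_i\chi_i\Big)\Big)d\xi<\frac{\delta_j|B_j|}j .
\]
Choose $\alpha_j\le1/L_j$ with $\alpha_j\|\chi_j\|_{C^j}\le2^{-j}$. Then $f$ is smooth and $e^{L_jf}\ge e^{-1}$ on $B_j$. If $u\in\{v,-v\}$ satisfies $u\ge\delta_j$ on $B_j$, then
\[
\int_\mcO e^{L_jf}u^-d\xi\le\frac{e\|v\|_\infty}j\int_Ke^{L_jf}u^+d\xi .
\]
For one of the two signs this happens infinitely often, which gives (F).
\end{proof}

\section{Long-time behavior of the RDS}\label{sec:rds}

\subsection{Independent bridges in fractional Brownian motion}
Splitting off an independent part of a Gaussian process by comparing spectra is a familiar device in persistence problems; cf.\ \cite{FF15}. We need the following version.

\begin{lemma}\label{lem:dec}
There are a stationary ergodic sequence $\zeta=(\zeta_j)_{j\in\Z}$ in $C([0,1];\R^N)$ and an i.i.d.\ sequence $(\eta_j)_{j\in\Z}$, independent of $\zeta$, such that the law $\nu$ of $\eta_j$ has support $\mcC_0$ and
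\[
(\zeta_j+\eta_j)_{j\in\Z}\overset{\rm law}=\big((z_{j+t}-z_j)_{t\in[0,1]}\big)_{j\in\Z}.
\]
\end{lemma}

\begin{proof}
We may take $N=1$. For a finitely supported signed measure $\mu$ of total mass zero,
\[
\E\Big|\int z\,d\mu\Big|^2=c_H\int_\R|\hat\mu(k)|^2|k|^{-1-2H}dk .
\]
Let $\phi\in C_c^\infty(0,1)$, and let $u=\sum_j\alpha_j\phi(\cdot-j)$ be a finite sum. Then $\int|\hat u|^2|k|^{1+2H}dk\le C\|\phi\|_{C^2}^2\sum_j\alpha_j^2$. We estimate $\int u\,d\mu$ by the Cauchy--Schwarz inequality in Fourier variables and optimize over $(\alpha_j)$. This gives
\[
\sum_j\Big|\int\phi(\cdot-j)\,d\mu\Big|^2\le C_H\|\phi\|_{C^2}^2\,\E\Big|\int z\,d\mu\Big|^2 .
\]
The restriction on the mass of $\mu$ can be dropped, since $z$ and all $\phi(\cdot-j)$ vanish at $0$.

Choose $\phi_i\in C_c^\infty(0,1)$ with dense span in $\mcC_0$ and $\sum_i\|\phi_i\|_{C^2}\le C_H^{-1/2}$. Put $\eta_j:=\sum_iG_{ij}\phi_i$ with independent standard Gaussians $G_{ij}$. The law of $\eta_j$ has support $\mcC_0$. By the last display, the covariance of $z$ minus that of $\sum_j\eta_j(\cdot-j)$ is nonnegative definite. It defines an independent centered Gaussian process, which is continuous by Kolmogorov's criterion. Let $\zeta_j$ be its increments on $[j,j+1]$. This Gaussian sequence is stationary. Its covariances between distinct intervals are those of fBm and tend to zero, so it is mixing.
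\end{proof}

The assertions of Section~\ref{ssec:rds} concern only the path $z$, so we may prove them on the ergodic system of Lemma~\ref{lem:dec}, whose shifts we also denote by $\theta_n$. We write
\[
F_j:=F(\zeta_j+\eta_j),\qquad F_{n,j}:=F_{n-1}\circ\dots\circ F_j,\qquad F_{j,j}:=\operatorname{id},\qquad a_j:=a(\theta_j\omega),
\]
and $\P_\zeta$, $\E_\zeta$ for conditioning on $\zeta$. Under $\P_\zeta$ the maps $F_j$ are independent, $a_j$ is independent of $(F_k)_{k\ge j}$, and $\zeta_j+\eta_j$ has support $\mcC_{\zeta_j(1)}$. Hence Theorem~\ref{thm:control} and (P2) give the following statement.

\begin{lemma}\label{lem:acc}
Let $0\ne x\in L^1$, and assume {\rm(F)} or $x\ge0$. For every $\zeta$ there are $n\ge0$ and $s\in\{-1,1\}$ such that $\P_\zeta(sF_{n+1,0}x\ge M\rho)>0$ for all $M>0$. One can take $s=1$ if $x\ge0$, and $n=0$ if $x\in\mcP$.
\end{lemma}

Fix $\alpha\in(0,H)$, and let $Z_n$ be one plus the $\alpha$-H\"older seminorm of $z$ on $[n-1,n+1]$. This sequence is stationary and has moments of all orders. On subintervals of length $cZ_n^{-1/\alpha}$ the oscillation of $W$ is at most $\delta_0$. By Lemma~\ref{lem:bar}(i) and (P3), any solutions $X,X'$ started no later than $n-1$ satisfy
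\begin{equation}\label{temp}
|X_t|\le CZ_n^{1/(\alpha(m-1))}\rho,\qquad\|X_t-X_t'\|_1\le e^{CZ_n^{1/\alpha}}\|X_n-X_n'\|_1,\qquad t\in[n,n+1].
\end{equation}
Moreover, if $Z_n\le R$, these $X_t$ lie in a deterministic compact set $\mathcal K_R\subseteq C(\bar\mcO)$, by (P2).

A sequence $r_n\ge0$ tends to zero \emph{in density} if $\{n:r_n>\ve\}$ has density zero for each $\ve>0$. The $L^1$ and uniform topologies agree on $\mathcal K_R$. Therefore
\begin{equation}\label{upgrade}
\|X_n-X_n'\|_1\to0\quad\Longrightarrow\quad\sup_{t\in[n,n+1]}\|X_t-X_t'\|_\infty\to0
\end{equation}
on any given event, both for convergence in probability and for almost sure convergence in density.

The event $\{a=0\}$ is forward invariant, so it has probability zero or one. \emph{In Sections \ref{ssec:sync}--\ref{ssec:sign} we assume that $a\neq0$ a.s.} Lemma~\ref{lem:acc}, applied to $x=a_0$, then gives $\P(a\in\mcP)>0$. By Lemma~\ref{lem:bar}(ii) and ergodicity, $a\in\mcP$ a.s.

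\subsection{Synchronization of large solutions}\label{ssec:sync}
By Lemma~\ref{lem:bar}(i), there is a least integer $M(\zeta_j)\ge1$ with $\P_\zeta\big(F_j\infty\le M(\zeta_j)\rho\big)\ge\frac12$. We set $y_j:=M(\zeta_j)\rho$.

\begin{lemma}\label{lem:tel}
Let $h\ge0$ be an increasing Borel function of at most linear growth on the nonnegative cone of $L^1$. Then, for every $n$,
\[
\sum_{j\le n-2}\E_\zeta\big[h(F_{n,j+1}\infty)-h(F_{n,j+1}y_j)\big]\le2\,\E_\zeta h(F_{n-1}\infty).
\]
\end{lemma}

\begin{proof}
The functions $u_j(x):=\E_\zeta h(F_{n,j}x)$ are increasing, and they are a.s.\ finite by \eqref{temp}. For $j\le n-2$,
\[
u_j(\infty)=\E_\zeta u_{j+1}(F_j\infty)\le\tfrac12u_{j+1}(\infty)+\tfrac12u_{j+1}(y_j).
\]
Hence $u_{j+1}(\infty)-u_{j+1}(y_j)\le2\big(u_{j+1}(\infty)-u_j(\infty)\big)$, and the sum telescopes.
\end{proof}

\begin{lemma}\label{lem:large}
Almost surely, every solution with $X_{j+1}\ge y_j$ for some $j\ge0$ satisfies $\|X_n-a_n\|_1\to0$.
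\end{lemma}

\begin{proof}
Take $h=\|\cdot\|_1$ in Lemma~\ref{lem:tel}. By stationarity,
\[
\E\sum_{n\ge2}\|F_{n,1}\infty-F_{n,1}y_0\|_1\le2\,\E\|F_0\infty\|_1<\infty .
\]
Thus, almost surely, $\|F_{n,j+1}\infty-F_{n,j+1}y_j\|_1\to0$ as $n\to\infty$ for every $j$. Since $a_0\in\mcP$, Lemma~\ref{lem:acc} gives $\P(a_1\ge y_0)>0$. By ergodicity there is $k>j$ with $a_{k+1}\ge y_k$. The claim follows from
\[
F_{n,j+1}y_j\le X_n\le F_{n,j+1}\infty,\qquad F_{n,k+1}y_k\le a_n\le F_{n,j+1}\infty\le F_{n,k+1}\infty .\qedhere
\]
\end{proof}

\subsection{The exponential rate}

\begin{proposition}\label{prop:rate}
There is $\gamma>0$ such that the assertions of Theorem~\ref{thm:sync} on openness, eventual positivity and exponential convergence hold. Moreover, almost surely,
\begin{equation}\label{basin}
\mcB^+=\{x\in L^1:\ F_{j+1,0}x\ge y_j\text{ for some }j\ge0\}.
\end{equation}
In particular, $x\in\mcB^+$ and $x'\ge x$ imply $x'\in\mcB^+$.
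\end{proposition}

\begin{proof}
\emph{Step 1: Coin tosses.} Choose $\underline x=\kappa\rho$ with $\kappa>0$, and $M_0$, such that $\{a_0\ge\underline x,\ M(\zeta_0)\le M_0\}$ has positive probability. Let $\zeta^*$ lie in the support of the law of $\zeta_0$ conditioned on this event, and put $w_0:=M_0\rho$.

Apply Theorem~\ref{thm:control}(ii) to $\underline x$, $b=\zeta^*(1)$ and $M_0$, and call the resulting path $z^-$. By Lemma~\ref{lem:bar}(i), used on a short final interval, there is $M_1\ge M_0$ such that $F(z)\infty\le w_1:=M_1\rho$ for all $z$ near $z^-$. Apply Theorem~\ref{thm:control}(ii) again, with $M_1$, to obtain $z^+$. For small $r>0$ define
\begin{align*}
\Gamma&:=\{\zeta':\ \|\zeta'-\zeta^*\|_\infty<r/2,\ M(\zeta')\le M_0\},\\
E^\pm&:=\{\eta\in\mcC_0:\ \|\zeta^*+\eta-z^\pm\|_\infty<r/2\}.
\end{align*}
Then $\nu(E^\pm)>0$ and $\beta:=\P(a_0\ge\underline x,\ \zeta_0\in\Gamma)>0$. Whenever $\zeta_j\in\Gamma$, and either $\|(\underline x-x)^+\|_1<r$ or $x=\infty$,
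\begin{equation}\label{split}
w_0\le F_jx\le w_1\quad\text{if }\eta_j\in E^-,\qquad F_jx\ge w_1\quad\text{if }\eta_j\in E^+ .
\end{equation}

Fix $0<q\le\min\{\nu(E^+),\nu(E^-),\beta/6\}$. With $\nu^\pm:=\nu(\,\cdot\mid E^\pm)$ we can write $\nu=(1-q)\nu'+\frac q2(\nu^++\nu^-)$ for a probability measure $\nu'$. We realize $\eta_j$ by means of independent variables: $\iota_j\in\{0,1\}$ with mean $q$, a fair sign $s_j$, and $\eta_j'\sim\nu'$, $\eta_j^\pm\sim\nu^\pm$. Namely, $\eta_j=\eta_j^{s_j}$ if $\iota_j=1$, and $\eta_j=\eta_j'$ otherwise. The enlarged system is still ergodic.

Call $j$ \emph{marked} if $\iota_j=1$ and $\zeta_j\in\Gamma$. Call it a \emph{root} if, in addition, $a_j\ge\underline x$. Define, with $\inf\emptyset=\infty$,
\begin{align*}
\tau(j)&:=\inf\{k>j:\ k\text{ is marked and }F_{k,j+1}w_0\ge\underline x\},\\
\ell(j,n)&:=\#\{i\ge1:\ \tau^i(j)<n\}.
\end{align*}
If $j$ is a root, then $a_{j+1}\ge w_0$ by \eqref{split}. So $\tau(j)$, if finite, is a root as well.

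\emph{Step 2: There are chains of linear length.} For integers $s<t$, let $Q(s,t)$ be the maximum of $1+\ell(j,t)$ over the roots $j\in[s,t)$, or $0$ if there is none. By the last observation, $Q$ is subadditive. By Kingman's theorem, $Q(0,n)/n$ converges a.s.\ to the constant $c_*=\lim\E Q(0,n)/n$. We show that $c_*>0$.

Put $\tilde a_0:=a_0$. If $j\ge0$ is marked and $\tilde a_j\ge\underline x$, call $j$ a \emph{reset} and put $\tilde a_{j+1}:=w_0$. Otherwise put $\tilde a_{j+1}:=F_j\tilde a_j$. By \eqref{split}, $\tilde a_j\le a_j$. Hence resets are roots, and the reset following $j$ is $\tau(j)$. So $Q(0,n)$ is at least the number of resets in $[0,n)$.

Fix $n$ and let $u_j(x):=\P_\zeta(F_{n,j}x\ge\underline x)$. By independence,
\[
\P_\zeta(a_n\ge\underline x)-\P_\zeta(\tilde a_n\ge\underline x)=\sum_{j=0}^{n-1}\E_\zeta\big[u_{j+1}(F_j\tilde a_j)-u_{j+1}(\tilde a_{j+1})\big].
\]
The bracket vanishes unless $j$ is a reset. In that case $\iota_j=1$ and $\tilde a_{j+1}=w_0\ge y_j$. Thus the $j$th term is at most $q\big(u_{j+1}(\infty)-u_{j+1}(y_j)\big)$ for $j\le n-2$, and the last term is at most $q$. By Lemma~\ref{lem:tel} with $h(x)=\one_{\{x\ge\underline x\}}$, the sum is at most $3q$. Consequently,
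\[
\P(n\text{ is a reset})=q\,\P(\tilde a_n\ge\underline x,\ \zeta_n\in\Gamma)\ge q(\beta-3q)\ge q\beta/2,
\]
and $c_*\ge q\beta/2$.

\emph{Step 3: Long chains contract.} For $j\le n-2$ consider the interval
\[
I:=\big[\,\|F_{n,j+1}w_0\|_1,\ \|F_{n,j+1}\infty\|_1\big].
\]
Its length is $D_{j,n}:=\|F_{n,j+1}\infty-F_{n,j+1}w_0\|_1$. Condition on all variables except the signs $s=(s_k)_{j<k<n}$. For any $i$, the time $\tau(i)$ is determined by the marks and by the maps $F_k$ with $i<k<\tau(i)$. Hence the chain $\tau(j),\tau^2(j),\ldots$ does not change when signs at its own points are changed. The sign sequences therefore split into classes of $2^{\ell(j,n)}$ equally likely elements, which have the same chain in $(j,n)$ and differ only at its points.

By induction and \eqref{split}, $F_{k,j+1}w_0\ge\underline x$ at each chain point $k$. Let $s\ne s'$ belong to one class, and let $k$ be the last index at which they differ, say $s_k=+$ and $s_k'=-$. Then \eqref{split} gives
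\[
F_{k+1,j+1}(s)\,w_0\ge w_1\ge F_{k+1,j+1}(s')\,\infty .
\]
The later maps coincide and preserve this inequality. Thus the intervals $I(s)$ within a class have disjoint interiors, and those contained in $[0,n]$ have total length at most $n$. This proves
\[
\E\big[2^{\ell(j,n)}D_{j,n}\one_{\{I\subseteq[0,n]\}}\big]\le n .
\]
Almost surely, $\|F_{n,j+1}\infty\|_1\le\|F_{n-1}\infty\|_1\le n$ for all large $n$. Markov's inequality, a union bound over $j$ and the Borel--Cantelli lemma show that, almost surely, for all large $n$,
\begin{equation}\label{contr}
D_{j,n}\le n^42^{-\ell(j,n)}\qquad\text{for all }0\le j\le n-2 .
\end{equation}

\emph{Step 4: Conclusion.} Fix a realization for which the above statements and Lemma~\ref{lem:large} hold. Let $X_n=F_{n,0}x$ satisfy $\|X_n-a_n\|_1\to0$. Choose $j_0\ge0$ such that $\|X_j-a_j\|_1<r$ for $j\ge j_0$. At each root $j\ge j_0$ we have $\|(\underline x-X_j)^+\|_1<r$, so that
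\begin{equation}\label{atroot}
X_{j+1}\ge w_0\ge y_j,\qquad a_{j+1}\ge w_0 .
\end{equation}
By Step 2, for large $n$ there is a root $j\in[j_0,n-2]$ with $\ell(j,n)\ge Q(0,n)-j_0-1$. By \eqref{contr} and \eqref{atroot},
\[
\|X_n-a_n\|_1\le D_{j,n}\le e^{-\gamma n+o(n)},\qquad\gamma:=c_*\log2 .
\]
Since every power of $Z_n$ is $o(n)$ a.s., \eqref{temp} and interpolation extend this bound to real times and to $L^p$. In particular, $x\in\mcB^+$. Together with Lemma~\ref{lem:large} and \eqref{atroot}, this proves \eqref{basin}. Eventual positivity follows from \eqref{atroot} and Lemma~\ref{lem:bar}(ii). Finally, at a fixed root $j\ge j_0$ the inequality $\|(\underline x-F_{j,0}x')^+\|_1<r$ holds for all $x'$ near $x$. By \eqref{split} and \eqref{basin}, these $x'$ lie in $\mcB^+$. The statements for $\mcB^-$ follow by oddness.
\end{proof}

\subsection{Selection of the sign}\label{ssec:sign}
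Write $\mcB:=\mcB^+\cup\mcB^-$. Call a solution \emph{null} if $\sup_{t\in[n,n+1]}\|X_t\|_\infty\to0$ in density.

\begin{proposition}\label{prop:tri}
Let $X_0$ be a random element of $L^1$ such that $(X_0,\zeta)$ is independent of $(\eta_j)_{j\ge0}$. Assume {\rm(F)} or $X_0\ge0$. On the event $\{X_0\notin\mcB\}$, the solution is a.s.\ null and $\|X_t\|_\infty\to0$ in probability. If $\P(X_0\ne0)>0$, then $\P(X_0\in\mcB)>0$.
\end{proposition}

\begin{proof}
In the case $X_0\ge0$, all states below are taken to be nonnegative. By \eqref{basin}, $\mcB$ is a.s.\ determined by $\zeta$ and $(\eta_j)_{j\ge0}$. Let $\pi(x,\zeta):=\P_\zeta(x\in\mcB)$. By Lemma~\ref{lem:acc} with $M=M(\zeta_n)$, we have $\pi(x,\zeta)>0$ for $x\ne0$. This gives the last assertion.

Since $\mcB$ is a.s.\ open, Fatou's lemma shows that $\pi(\cdot,\zeta)$ is lower semicontinuous for a.e.\ $\zeta$. Therefore the universally measurable function
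\[
\pi_R(\zeta):=\inf\{\pi(x,\zeta):\ x\in\mathcal K_R,\ \|x\|_\infty\ge1/R\}
\]
is a.s.\ positive. Now $X_0\in\mcB(\omega)$ if and only if $X_n\in\mcB(\theta_n\omega)$. By independence and L\'evy's zero--one law,
\[
\pi(X_n,\theta_n\zeta)=\P(X_0\in\mcB\mid X_0,\zeta,\eta_0,\dots,\eta_{n-1})\to\one_{\{X_0\in\mcB\}}\qquad\text{a.s.}
\]
Hence, a.s.\ on $\{X_0\notin\mcB\}$, for all $R,\delta>0$ and all large $n$,
\[
\|X_n\|_\infty<1/R\qquad\text{or}\qquad Z_n>R\qquad\text{or}\qquad\pi_R(\theta_n\zeta)<\delta .
\]
The last two events are stationary. Their probability, and by the ergodic theorem their frequency, is arbitrarily small if first $R$ is chosen large and then $\delta$ small. So $X_n\to0$ on $\{X_0\notin\mcB\}$, in probability and a.s.\ in density. It remains to apply \eqref{upgrade} with $X'=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
On $\{\sigma_x=\pm1\}$ use the definition of $\mcB^\pm$ and \eqref{upgrade}. The remaining assertions are Proposition~\ref{prop:tri} with $X_0=x$.
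\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) By Theorem~\ref{thm:main}, $\{-a,0,a\}$ is a weak point attractor. Let $\mathcal A'$ be another one, and let $s\in\{-1,0,1\}$. Then $\P(\sigma_x=s)>0$ for $x=s\one$. On this event, $\operatorname{dist}(sa,\mathcal A')\circ\theta_t\to0$ in probability. Since $\theta$ is mixing, $sa\in\mathcal A'$ a.s.

(ii) Let $\mu$ be an adapted invariant measure. Sample $X_0$ from $\mu_\omega$ using an independent uniform variable. The past of $z$ is a function of $\zeta$ and $(\eta_j)_{j<0}$, so Proposition~\ref{prop:tri} applies. Hence $\operatorname{dist}(X_n,\{-a_n,0,a_n\})\to0$ in probability. The law of this distance does not depend on $n$, so it vanishes. The weights $\mu_\omega(\{sa(\omega)\})$ are shift invariant and thus constant. The converse is clear.

(iii) The convergence follows from Theorem~\ref{thm:main} and mixing. For $H=\frac12$ the three laws are invariant for the semigroup, because $a$ is independent of the future noise, and they are mutually singular. Integrating the convergence over $x$ shows that every invariant probability measure is a convex combination of them.
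\end{proof}

\subsection{Instability of zero and bistability}
We no longer assume that $a\neq0$.

\begin{lemma}\label{lem:null}
Let $\lambda>0$. Almost surely, there are no distinct $x\le x'$ in $L^1$ whose solutions are both null.
\end{lemma}

\begin{proof}
Since $|\nabla\psi|^2-2\psi\ge-C\psi^2$, for $g\in V$ we have
\[
e^{-g}\Delta(e^g\psi^2)=2|\nabla\psi|^2-2\psi+4\psi\nabla g\cdot\nabla\psi+\psi^2(\Delta g+|\nabla g|^2)\ge-C(1+\|g\|^2)\psi^2 .
\]
Let $X\le X'$ be the two solutions. Put
\[
I_t:=\int_\mcO(X_t'-X_t)\psi^2d\xi,\qquad k_t:=m\max(\|X_t\|_\infty,\|X_t'\|_\infty)^{m-1}.
\]
Then $0\le\Phi(X_t')-\Phi(X_t)\le k_t(X_t'-X_t)$. Fix $s>0$ and test \eqref{transf}, restarted at time $s$, with $\psi^2$. For $J_t:=\int e^{W_s-W_t}(X_t'-X_t)\psi^2d\xi$ we obtain
\[
\dot J_t=\int_\mcO\big(\Phi(X_t')-\Phi(X_t)\big)\Delta\big(e^{W_s-W_t}\psi^2\big)d\xi\ge-Ck_t(1+|z_t-z_s|^2)J_t .
\]
Consequently, for $t>s$,
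\begin{equation}\label{growth}
I_t\ge I_s\exp\Big(\lambda(t-s)-C|z_t-z_s|-C\int_s^tk_r(1+|z_r-z_s|^2)\,dr\Big).
\end{equation}
As $I_s>0$ for small $s$, we get $I_1>0$.

Since $H<1$, there is an integer $T$ with $C\,\E|z_T|\le\lambda T/2$. We apply \eqref{growth} on the intervals $[1+jT,1+(j+1)T]$. By \eqref{temp}, the integral terms are bounded by a stationary square integrable sequence which does not depend on $x,x'$. If both solutions are null, these terms tend to zero in density. Their Ces\`aro means then tend to zero by the Cauchy--Schwarz inequality. The ergodic theorem yields $\liminf_nn^{-1}\log I_{1+nT}\ge\lambda T/2$, which contradicts the first bound in \eqref{temp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sync}]
In view of Proposition~\ref{prop:rate}, only the assertions for $\lambda>0$ remain. Every solution satisfies $\|X_n\|_1\le\|F_{n,n-k}\infty\|_1$ for $n\ge k$. If $a=0$ a.s., then $\|F_{0,-k}\infty\|_1\to0$ as $k\to\infty$. By the ergodic theorem and \eqref{upgrade}, all solutions would then be null, contrary to Lemma~\ref{lem:null}. Hence $a\neq0$.

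By Lemma~\ref{lem:null}, a solution starting from a nonzero $x\ge0$ is not null. So Proposition~\ref{prop:tri} shows that, almost surely, $\mcB^+(\theta_1\omega)$ contains $\kappa\one_B$ for all rational $\kappa>0$ and all rational balls $B\subseteq\mcO$. For an arbitrary nonzero $x\ge0$, the continuous function $\vp(1,\omega)x$ is nonzero by \eqref{growth}. It therefore dominates one of these functions, and $x\in\mcB^+(\omega)$ by Proposition~\ref{prop:rate}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bi}]
(i) If $x\le x'$ are distinct, then $\P(\sigma_x=\sigma_{x'}=0)=0$ by Proposition~\ref{prop:tri} and Lemma~\ref{lem:null}. In a family of a.s.\ pairwise disjoint events, at most countably many have positive probability.

(ii) Applying (i) to the lines $x+\R\one$, we find a countable dense set $\mathcal D\subseteq C(\bar\mcO)$ with $\mathcal D\subseteq\mcB$ a.s. Hence the open set $\mcB$ is dense in $L^1$. Let $x\in C(\bar\mcO)$. By Theorem~\ref{thm:sync} and Proposition~\ref{prop:rate}, the sets of $c$ with $x+c\in\mcB^-$ and with $x+c\in\mcB^+$ have the form $(-\infty,c_1)$ and $(c_2,\infty)$, with finite $c_1\le c_2$. If $c_1<c_2$, some $y\in\mathcal D$ satisfies $x+c_1\le y\le x+c_2$. Since $y\in\mcB$, this forces $x+c_1\in\mcB^-$ or $x+c_2\in\mcB^+$, a contradiction. Thus $c_\omega(x):=c_1=c_2$ is well defined. It is nonincreasing in $x$ and satisfies $c_\omega(x+c)=c_\omega(x)-c$, so it is $1$-Lipschitz for the uniform norm.
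\end{proof}

\begin{thebibliography}{99}

\bibitem{AP81} D. G. Aronson and L. A. Peletier, Large time behaviour of solutions of the porous medium equation in bounded domains, \emph{J. Differential Equations} \textbf{39} (1981).

\bibitem{BR11} V. Barbu and M. R\"ockner, On a random scaled porous media equation, \emph{J. Differential Equations} \textbf{251} (2011).

\bibitem{BH80} J. G. Berryman and C. J. Holland, Stability of the separable solution for fast diffusion, \emph{Arch. Ration. Mech. Anal.} \textbf{74} (1980).

\bibitem{BG26} A. Blessing and M. Ghani Varzaneh, Synchronization by noise for stochastic differential equations driven by fractional Brownian motion, arXiv:2603.12774.

\bibitem{BV22} L. Brasco and B. Volzone, Long-time behavior for the porous medium equation with small initial energy, \emph{Adv. Math.} \textbf{394} (2022).

\bibitem{BS20} O. Butkovsky and M. Scheutzow, Couplings via comparison principle and exponential ergodicity of SPDEs in the hypoelliptic setting, \emph{Comm. Math. Phys.} \textbf{379} (2020).

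\bibitem{CCLR07} T. Caraballo, H. Crauel, J. A. Langa and J. C. Robinson, The effect of noise on the Chafee--Infante equation: a nonlinear case study, \emph{Proc. Amer. Math. Soc.} \textbf{135} (2007).

\bibitem{CS04} I. Chueshov and M. Scheutzow, On the structure of attractors and invariant measures for a class of monotone random systems, \emph{Dyn. Syst.} \textbf{19} (2004).

\bibitem{DGT20} K. Dareiotis, B. Gess and P. Tsatsoulis, Ergodicity for stochastic porous media equations with multiplicative noise, \emph{SIAM J. Math. Anal.} \textbf{52} (2020).

\bibitem{DF66} L. E. Dubins and D. A. Freedman, Invariant probabilities for certain Markov processes, \emph{Ann. Math. Statist.} \textbf{37} (1966).

\bibitem{EZ08} M. Efendiev and S. Zelik, Finite- and infinite-dimensional attractors for porous media equations, \emph{Proc. Lond. Math. Soc.} \textbf{96} (2008).

\bibitem{FF15} N. D. Feldheim and O. N. Feldheim, Long gaps between sign-changes of Gaussian stationary processes, \emph{Int. Math. Res. Not.} (2015).

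\bibitem{FGS17} F. Flandoli, B. Gess and M. Scheutzow, Synchronization by noise for order-preserving random dynamical systems, \emph{Ann. Probab.} \textbf{45} (2017).

\bibitem{FSTW18} S. Foss, V. Shneer, J. P. Thomas and T. Worrall, Stochastic stability of monotone economies in regenerative environments, \emph{J. Econom. Theory} \textbf{173} (2018).

\bibitem{G13a} B. Gess, Finite speed of propagation for stochastic porous media equations, \emph{SIAM J. Math. Anal.} \textbf{45} (2013); arXiv:1210.2415.

\bibitem{G13b} B. Gess, Random attractors for degenerate stochastic partial differential equations, \emph{J. Dynam. Differential Equations} \textbf{25} (2013).

\bibitem{G14} B. Gess, Random attractors for stochastic porous media equations perturbed by space--time linear multiplicative noise, \emph{Ann. Probab.} \textbf{42} (2014), 818--864.

\bibitem{H05} M. Hairer, Ergodicity of stochastic differential equations driven by fractional Brownian motion, \emph{Ann. Probab.} \textbf{33} (2005).

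\bibitem{Hi88} M. W. Hirsch, Stability and convergence in strongly monotone dynamical systems, \emph{J. Reine Angew. Math.} \textbf{383} (1988).

\bibitem{LP85} M. Langlais and D. Phillips, Stabilization of solutions of nonlinear and degenerate evolution equations, \emph{Nonlinear Anal.} \textbf{9} (1985).

\bibitem{MS20} E. Matias and E. Silva, Random iterations of maps on $\R^k$: asymptotic stability, synchronization and functional central limit theorem, arXiv:2001.04021.

\bibitem{SW18} N. Soave and T. Weth, The unique continuation property of sublinear equations, \emph{SIAM J. Math. Anal.} \textbf{50} (2018); arXiv:1707.07463.

\bibitem{V07} J. L. V\'azquez, \emph{The Porous Medium Equation: Mathematical Theory}, Oxford Univ. Press, 2007.

\end{thebibliography}

\end{document}
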